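\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\Heis}{\mathbb H}
\newcommand{\heis}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Op}{Op}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

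\title[Arbitrary symmetries of Heisenberg elliptic operators]{A fixed-point formula for arbitrary symmetries of Heisenberg elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorokhovsky and van Erp proved a fixed-point formula for Heisenberg elliptic operators of order zero that commute with a compact Lie group preserving a contact form. We remove the hypotheses on the action. For an operator of any real order on a closed contact manifold, and any contactomorphism with lifts that commute with it, we compute the Lefschetz number from the principal symbol. No invariant contact form, coorientation or Hermitian metric is assumed, and there is no condition on the fixed-point set. The main new ingredient is a construction of connections from the subprincipal symbol, which takes the place of compactness.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
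\tableofcontents

\section{Introduction}

The equivariant index of a Heisenberg elliptic operator is given by a fixed-point formula when the group is compact and preserves a contact form. The purpose of this paper is to find the formula for an arbitrary group of contactomorphisms.

\subsection{The Lefschetz problem}
Let $(M,H)$ be a closed connected contact manifold of dimension $2n+1\ge3$, not necessarily coorientable. Let $P:C^\infty(E)\to C^\infty(F)$ be a Heisenberg elliptic operator of order $m\in\RR$, with principal symbol $\sigma$. A \emph{symmetry} of $P$ is a contactomorphism $\gamma$, together with automorphisms of $E$ and $F$ covering it, such that $\gamma P=P\gamma$ on sections. Its Lefschetz number is
\[ L(\gamma,P)=\Tr(\gamma\,|\ker P)-\Tr(\gamma\,|\coker P). \]

The index problem was solved for Toeplitz operators by Boutet de Monvel \cite{Bo}, in $K$-theory by van Erp \cite{vE} and Baum--van Erp \cite{BvE}, and by a local formula in \cite{GvE1}. Building on their theorem for Toeplitz operators \cite{GvE2}, Gorokhovsky and van Erp \cite[Theorem 1.1]{GvE3} proved
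\begin{equation}\label{eq:GvE}
L(\gamma,P)=\int_{M^\gamma}\chi_\gamma(\sigma)\wedge\frac{\widehat A(M^\gamma)}{\Delta_\gamma(N)}
\end{equation}
when $m=0$, $E=F$, and $\gamma$ lies in a compact Lie group of symmetries preserving a contact form. Here $\chi_\gamma$ is their character, built from twisted orbital traces. If $\gamma$ has eigenvalues $e^{i\vartheta_j}$, $0<\vartheta_j<2\pi$, on the normal bundle $N$, with Chern roots $x_j$, then $\Delta_\gamma(N)=\prod_j2\sinh\frac12(i\vartheta_j+x_j)$.

For a general symmetry the right side of \eqref{eq:GvE} has no meaning. The set $M^\gamma$ need not be a manifold, the eigenvalues of $\gamma$ on $E$ may vary along it, and there may be no invariant connection. In the elliptic theory, Atiyah and Bott \cite{AB} treated nondegenerate fixed points and Toledo \cite{To} isolated ones. Furutani \cite{Fu} studied the rigidity of diffeomorphisms commuting with an elliptic operator. Ponge and Wang \cite{PW} used the Ferrand--Obata theorem to reduce conformally equivariant index theory to the isometric case, excluding the round sphere. We borrow that idea.

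\subsection{The main theorem}
Call $x\in M$ \emph{inessential} if, in suitable bases of $E_x$ and $F_x$, the symbol $\sigma_x$ is a triangular matrix with all diagonal entries equal to $1$. The remaining points form a $\gamma$-invariant open set $U$. If $m\ne0$ then $U=M$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be any symmetry of a Heisenberg elliptic operator $P$ of order $m\in\RR$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The map $\gamma$ is an isometry for some Riemannian metric on $U$. Then $U^\gamma=X_+\sqcup X_-$ is a submanifold, where $\gamma$ acts on $TM/H$ by $\pm1$ along $X_\pm$. A reduced symbol $\sigma^\flat$ \textup{(Definition \ref{def:reduced})} exists, and for every choice of it
\begin{equation}\label{eq:main}
\begin{aligned}
L(\gamma,P)={}&\int_{X_+}\chi_\gamma(\sigma^\flat)\wedge\frac{\widehat A(X_+)}{\Delta_\gamma(N)}\\
&+\int_{T^*X_-}\frac{\ch_\gamma(\sigma^\flat|_{T^*X_-})\wedge\Td(TX_-\otimes\CC)}{\ch_\gamma\lambda_{-1}(N\otimes\CC)}.
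\end{aligned}
\end{equation}
\item[(b)] We have $U=M$, the manifold $M$ is contactomorphic to the standard sphere, and $\gamma$ corresponds to a parabolic or loxodromic CR or anti-CR automorphism. Then $L(\gamma,P)=0$.
\end{enumerate}
\end{theorem}

Both integrands have compact support. The first is that of \eqref{eq:GvE}, formed with an invariant contact form on $U$, which orients $X_+$. If $M$ is not coorientable, the first integral means half the integral over the preimage of $X_+$ in the coorientation cover. The second integrand is that of Atiyah, Segal and Singer \cite{AS}, applied to the restriction of the symbol to $T^*X_-\subset H^*$. We orient $T^*X_-$ so that their formula carries no sign.

Thus $L(\gamma,P)$ depends only on $\gamma$ and $\sigma$, and fixed points outside $U$ do not contribute. If $\gamma$ preserves a coorientation then $X_-$ is empty, and \eqref{eq:main} has the same form as \eqref{eq:GvE}. Remark \ref{rem:example} gives symmetries with $L\ne0$ that preserve no contact form and whose fixed-point set is not a manifold. We do not consider longer complexes or noninvertible maps.

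\subsection{The reduced symbol}
Call a $\gamma$-equivariant bundle \emph{admissible} if it is an equivariant summand of $M\times W$, where $W$ is a finite-dimensional vector space on which $\gamma$ acts linearly. For a compact group every bundle is admissible. In general, the reduced symbol moves $\sigma$ onto admissible bundles.

If $m=0$, let $s:E\to F$ be the mean of the values of $\sigma$ on the two rays of $H^\perp\setminus0$. It is an equivariant bundle map.

\begin{definition}\label{def:reduced}
Assume case (a). If $m\neq0$, then $E$ and $F$ are admissible (Proposition \ref{prop:border}), and we put $\sigma^\flat=\sigma_H(\Delta_H)^{-m/2}*\sigma$, where $\Delta_H$ is the sub-Laplacian of an invariant metric.

If $m=0$, a \emph{border} consists of admissible bundles $C_0,C_1$ and equivariant bundle maps $a:C_1\to F$, $b:E\to C_0$, $d:C_1\to C_0$, with $a$ and $b$ compactly supported in $U$, such that the symbol
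\begin{equation}\label{eq:border}
\begin{pmatrix}s+z(\sigma-s)&a\\ b&d\end{pmatrix}
\end{equation}
is invertible for $0\le z\le1$. We put $\sigma^\flat=(d-b\,\sigma^{-1}a)^{-1}$.
\end{definition}

Borders are Grushin problems \cite{SZ} at the level of symbols. The characters of $\sigma^\flat$ are defined in Section \ref{sec:proof}. Under the hypotheses of \eqref{eq:GvE}, the homotopy \eqref{eq:border} shows that $\sigma$ and $\sigma^\flat$ have the same $K$-theory class modulo bundle isomorphisms, so \eqref{eq:main} reduces to \eqref{eq:GvE}.

\subsection{The proof}
Traces of products of values of $\sigma^{\pm1}$ determine an almost CR structure on $U$. A theorem of Frances then gives the alternative between (a) and (b). This says nothing about the lifts to $E$ and $F$, nor about $M\setminus U$. We control the lifts by connections extracted from the subprincipal symbol. In case (b) they show that every simple constituent of the nontrivial part of $P$ is invariant under the whole CR group, modulo smoothing operators. In case (a) they produce the finite-dimensional representations from which a border is made. The formula then follows from a compactly supported version of \eqref{eq:GvE}.

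\subsection{Outline of the paper}
Section \ref{sec:symbols} collects facts on symbols and Lefschetz numbers. Section \ref{sec:CR} constructs the CR structure, and Section \ref{sec:connections} the connections. Section \ref{sec:sphere} treats the sphere. Section \ref{sec:borders} constructs borders, and Section \ref{sec:proof} completes the proof.

\section{Symbols and Lefschetz numbers}\label{sec:symbols}

\subsection{Heisenberg symbols}
We refer to \cite{BG,Po} for the calculus. Let $\heis_x^*=H_x^*\oplus H_x^\perp$, and let $\Sigma_x^m$ be the space of smooth functions on $\heis_x^*\setminus0$ that are homogeneous of degree $m$ for $(\eta,\zeta)\mapsto(a\eta,a^2\zeta)$. A vector field $X$ tangent to $H$ has symbol $i\eta(X)$. The product $*$ of symbols is the pointwise product on $\zeta=0$, and $\sigma^{-1}$ always denotes the inverse for $*$. Invertibility is an open condition and can be checked at each point of $M$. For a function $f$,
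\begin{equation}\label{eq:commutator}
\sigma_H([A,f])=-i\,\partial_v\sigma_H(A),\qquad v=df|_H .
\end{equation}
Hence $\partial_v$ is a derivation of $*$ for each $v\in H_x^*\otimes\CC$.

Put $\EE=E\oplus F$, and let $p$ be the projection onto $E$. Let $\cB_x\subset\End\EE_x$ be the unital algebra generated by $p$ and all the values $\sigma_x(\xi)$, $\sigma_x^{-1}(\xi)$. If $\cC$ is an algebra with $\cB_x\subset\cC\subset\End\EE_x$, then $\sigma_x\in\cC\otimes\Sigma_x^m$, and a representation $\pi$ of $\cC$ can be applied to the first factor. An irreducible $\pi$ is called \emph{trivial} if $m=0$ and $\pi(\sigma_x)$ is constant.

A trivial representation of $\cB_x$ is two-dimensional, with $\sigma$ and $\sigma^{-1}$ acting as the off-diagonal matrix units. So $x$ is inessential if and only if all composition factors of the $\cB_x$-module $\EE_x$ are trivial.

\begin{lemma}\label{lem:constant}
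Let $0\ne v\in H_x^*\otimes\CC$.
\begin{enumerate}
\item[(i)] If $f\in\Sigma_x^k$, $k\le0$, and $\partial_vf=0$, then $f$ is constant.
\item[(ii)] If $\pi$ is irreducible and not trivial, then $\partial_v\pi(\sigma_x)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\operatorname{Re}v$ and $\operatorname{Im}v$ are independent, then $f$ is bounded and holomorphic on every plane parallel to them that misses $0$. By Liouville's theorem we may therefore assume that $v$ is real. For $\zeta\ne0$ we get $f(\eta,\zeta)=f(\eta+av,\zeta)=a^kf(v+\eta/a,\zeta/a^2)$. Let $a\to\infty$.

(ii) We have $\sigma^{-1}*\sigma=p$ and $\sigma*\sigma^{-1}=1-p$. So $\pi(\sigma)$ and $\pi(\sigma^{-1})$ are nonzero, and if $\partial_v$ kills the first it kills the second. Their orders are $m$ and $-m$. By (i), $m=0$ and both are constant.
\end{proof}

\subsection{Lefschetz numbers modulo smoothing operators}
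Write $\equiv$ for equality modulo smoothing operators. Suppose only that $\gamma P\equiv P\gamma$, and allow the lifts to be noninvertible. With $Q$ a parametrix, put (compare \cite{Wa})
\begin{equation}\label{eq:L}
L(\gamma,P)=\Tr(\gamma-Q\gamma P)-\Tr(\gamma-\gamma PQ).
\end{equation}
Both operators are smoothing. By cyclicity of the trace, \eqref{eq:L} does not change if smoothing operators are added to $P$ or $Q$. If $\gamma P=P\gamma$, the choice of the partial inverse for $Q$ gives the earlier definition. The formula shows that $L$ is linear in the lifts, smooth in smooth families of $\gamma$, and additive when $P$, $Q$ and $\gamma$ are simultaneously block triangular.

\begin{lemma}\label{lem:AB}
If all fixed points of $\gamma$ are nondegenerate, then
\[ L(\gamma,P)=\sum_{x\in M^\gamma}\frac{\tr(\gamma|E_x)-\tr(\gamma|F_x)}{|\det(1-d\gamma_x^{-1})|}. \]
\end{lemma}
\begin{proof}
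This is the argument of \cite{AB}. Heisenberg operators are of type $(\frac12,\frac12)$, so their kernels have wave front set conormal to the diagonal. Hence the kernels of $\gamma$, $Q\gamma P$ and $\gamma PQ$ can be restricted to the diagonal and integrated. For $\gamma$ on $E$ and $F$ this gives the stated sum. Let $R_\epsilon\to1$ be mollifiers. Then $\Tr(QR_\epsilon\gamma P)=\Tr(R_\epsilon\gamma PQ)$. Composition and restriction are sequentially continuous on distributions with these wave front sets, so the other two integrals are equal.
\end{proof}

\subsection{Schur complements}
An order zero symbol $r$ with values in $\End E$ is \emph{small} at $x$ if $1+zr_x$ is invertible for $0\le z\le1$. This is an open condition. If $r_x\in\cC\otimes\Sigma_x^0$ is small, the inverses lie in $\cC\otimes\Sigma_x^0$ by analytic continuation from $z=0$. Since $\rad\cC$ is nilpotent, $r_x$ is small if and only if $\pi(r_x)$ is small for every irreducible representation $\pi$ of $\cC$.

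\begin{lemma}\label{lem:Schur}
Let $\mathcal P=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be Heisenberg elliptic of order zero, with blocks commuting with $\gamma$. Suppose $A=u(1+R)$, where $u$ is an equivariant bundle isomorphism and $\sigma_H(R)$ is everywhere small. Then $A$ has a parametrix $A'$ that commutes with $\gamma$ and satisfies $L(\gamma,\mathcal P)=L(\gamma,D-CA'B)$.
\end{lemma}
\begin{proof}
The operators $1+zR$ are Fredholm for $z$ near $[0,1]$ and invertible for $z=0$. By the analytic Fredholm theorem, $R$ has a finite rank Riesz projection $\Pi$ at $-1$, possibly zero. It commutes with $\gamma$ and is smoothing by hypoellipticity. Replacing $A$ by the invertible operator $A+u\Pi$ does not change $L$. With $A'=(A+u\Pi)^{-1}$, equivariant row and column operations now turn $\mathcal P$ into $(A+u\Pi)\oplus(D-CA'B)$.
\end{proof}

\section{The CR structure of a symbol}\label{sec:CR}

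\subsection{An invariant conformal class}

\begin{proposition}\label{prop:conformal}
There are a continuous function $\phi\ge0$ on $M$ with $U=\{\phi>0\}$ and a smooth conformal class of metrics on $H|_U$, both preserved by all symmetries of $P$.
\end{proposition}
\begin{proof}
For $x\in U$ we define a function $\rho$ on $H_x^*$ that grows at least like a positive power of $|v|$, locally uniformly in $x$. It will be canonical up to replacing $\rho(v)$ by $\rho(cv)$ with $c>0$. Then $\int v\otimes v\,e^{-\rho(v)}dv$ is the required conformal class.

If $m\ne0$, take $\phi=1$ and $\rho(v)=|\det\sigma_x(v,0)|^{1/m}$, computed in any bases.

Let $m=0$, and let $\ell$ be the rank of $E$. For $1\le j\le2\ell^2$ consider the invariant functions
\[ \theta_j(\xi_1,\dots,\xi_{2j})=\tr\bigl(\sigma^{-1}(\xi_1)\sigma(\xi_2)\cdots\sigma^{-1}(\xi_{2j-1})\sigma(\xi_{2j})\bigr). \]
They are constant over inessential points. Conversely, suppose they are constant over $x$. Words of length less than $4\ell^2$ span $\cB_x$, so $\tr\bigl(b(\sigma(\xi)-\sigma(\xi'))\bigr)=0$ for all $b\in\cB_x$. Hence $\sigma_x$ is constant modulo $\rad\cB_x$, and $x$ is inessential. Let $\phi(x)$ be the sum of the oscillations of the $\theta_j$ over $x$.

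Choose a local contact form $\alpha$. For nonempty $I\subset\{1,\dots,2j\}$, obtain $\theta_{j,I}$ from $\theta_j$ by averaging each variable outside $I$ over the two points $(0,\pm\alpha)$. Put
\[ \rho(v)=\sum_{j,I}\int_{(H_x^*\times\{\pm\alpha\})^I}\Bigl|\Bigl(\prod_{i\in I}\partial_v^{(i)}\Bigr)\theta_{j,I}\Bigr|^{2n+2}, \]
where $\partial_v^{(i)}$ acts on $\xi_i$ and we use the Liouville measure of $d\alpha$. The integrals converge because $\partial_vf(\eta,\pm\alpha)=O(|\eta|^{-1})$ for $f\in\Sigma_x^0$. Each is a nonnegative homogeneous polynomial in $v$, smooth in $x$. Replacing $\alpha$ by $\pm a^2\alpha$ replaces $\rho(v)$ by $\rho(v/a)$.

Write $\Sigma_x^0=\CC\oplus\Sigma'$, where $\Sigma'$ is the kernel of the average over $(0,\pm\alpha)$. The function $\theta_j$ lies in an algebraic tensor power of $\Sigma_x^0$. If it is not constant, it has a nonzero component in some $(\Sigma')^{\otimes I}$ with $I\ne\emptyset$. By Lemma \ref{lem:constant}, $\partial_v$ is injective on $\Sigma'$. So the term $(j,I)$ is positive for all $v\neq0$.
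\end{proof}

\subsection{The two cases}
Let $\widetilde U$ be the bundle of coorientations over $U$. Polar decomposition of $d\alpha$ with respect to the conformal class gives a compatible complex structure on $H$ over $\widetilde U$. This is a strictly pseudoconvex, partially integrable almost CR structure, and the canonical lift of $\gamma$ preserves it.

The automorphism group of a connected manifold with such a structure is a Lie group in the compact-open topology, and is closed in the homeomorphism group \cite{FM}. By Frances' extension \cite[Theorem 3]{Fr} of Schoen's theorem \cite{Sc}, it acts properly unless the manifold is the standard sphere or the Heisenberg group $\Heis$.

\begin{proposition}\label{prop:dichotomy}
Either $U$, $M$ and $\gamma$ are as described in Theorem \ref{thm:main}\textup{(b)}, or every compact subset of $U$ lies in an invariant finite union $Y$ of components of $U$ on which $\gamma$ generates a dense subgroup of a compact Lie group $T$ of contactomorphisms.
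\end{proposition}
\begin{proof}
The sets $\{\phi\ge\epsilon\}$ are compact and invariant, so each meets finitely many components of $U$. Hence every component $V$ of $\widetilde U$ is preserved by some power $\gamma^j$, whose orbits in $V$ are relatively compact. If the automorphism group of $V$ acts properly, then $\gamma^j$ generates a relatively compact subgroup. The same holds if $V=\Heis$: bounded orbits force the dilation factor to be $1$, and $\Heis\rtimes U(n)$ acts properly.

If $V$ is the sphere, then $U=M$. Moreover $V\to M$ is injective, because an anti-CR involution of the sphere is conjugate to an antiunitary involution of $\CC^{n+1}$ and so has fixed points. Thus $\gamma$ is the boundary map of an isometry of complex hyperbolic space. Such an isometry lies in a compact group, or is parabolic, or is loxodromic.
\end{proof}

In the second alternative, averaging over each cycle of components gives an invariant metric on $U$. This is case (a). A parabolic or loxodromic map preserves no metric, so the two cases exclude each other.

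\section{Connections from the subprincipal symbol}\label{sec:connections}

\subsection{The construction}\label{sec:construction}
Choose a quantization $\Op$ of scalar symbols of order $m$ that commutes with left multiplication by functions. It extends to symbols with values in $F$, and turns them into operators from functions to sections of $F$. For a section $u$ of $E$ let $P_uf=P(fu)$. Define $Du$ to be the symbol of order $m-1$ of $P_u-\Op(\sigma u)$. Evaluating on a local section $\xi$ of $\heis^*\setminus0$ gives a first order differential operator $D(\xi)$ from $E$ to $F$. By \eqref{eq:commutator},
\[ [D(\xi),f]=-i\,(\partial_v\sigma)(\xi),\qquad v=df|_H. \]

\begin{lemma}\label{lem:algebra}
Let $\cB_x\subset\cC\subset\End\EE_x$, and let $e\in\cC$ be an idempotent killed by all trivial representations of $\cC$. For each $X\in H_x$ there are finitely many $a_j,b_j\in\cC$ and $\xi_j\in\heis_x^*\setminus0$ with
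\[ \sum_ja_j\,(\partial_v\sigma)(\xi_j)\,b_j=v(X)\,e\qquad\text{for all }v\in H_x^*. \]
\end{lemma}
\begin{proof}
Let $\mathcal M\subset H_x\otimes\cC$ be the $\cC$-bimodule generated by the linear maps $v\mapsto(\partial_v\sigma)(\xi)$. Its image modulo $\rad\cC$ has the form $\bigoplus_\pi L_\pi\otimes\pi(\cC)$, with complex subspaces $L_\pi\subset H_x\otimes\CC$. By Lemma \ref{lem:constant}(ii), $L_\pi=H_x\otimes\CC$ unless $\pi$ is trivial. So $e\mathcal Me=H_x\otimes e\cC e$ by Nakayama's lemma.
\end{proof}

Choose a local frame $X_1,\dots,X_{2n}$ of $H$ with $[X_1,X_2]\notin H$, and apply the lemma to each $X_k(x)$. Extend the resulting $a_{kj},b_{kj},\xi_{kj}$ to smooth sections near $x$, and extend $e$ to a smooth idempotent. The operators $D_k=i\sum_je\,a_{kj}D(\xi_{kj})b_{kj}\,e$ satisfy
\[ [D_k,f]=\sum_l(X_lf)\,g_{kl},\qquad g_{kl}(x)=\delta_{kl}\,e. \]
The matrix $g$ of endomorphisms of $e\EE$ is invertible near $x$. Therefore
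\begin{equation}\label{eq:connection}
\nabla_{X_l}=\sum_k(g^{-1})_{lk}D_k,\qquad \nabla_{[X_1,X_2]}=[\nabla_{X_1},\nabla_{X_2}]
\end{equation}
defines a connection on $e\EE$ near $x$.

\subsection{Pure operators}
Call a Heisenberg elliptic operator \emph{pure} if no $\cB_x$ has a trivial representation. This is automatic if $m\ne0$. A \emph{morphism} $\tau:P\to P'$ between operators of order $m$ is a pair of bundle maps with $\tau_FP\equiv P'\tau_E$. A \emph{subobject} of $P$ is a pair of subbundles that $P$ and its parametrix map into each other modulo smoothing operators. These notions are local. Subobjects and quotients of pure operators are pure. Convergence of operators will mean local $C^\infty$ convergence of every homogeneous term of the complete symbol.

\begin{lemma}\label{lem:pure}
Let $P,P'$ be pure operators of order $m$ on a connected contact manifold. There are connections on their bundles for which all local morphisms $P\to P'$ and all local subobjects are parallel. Over relatively compact sets, the connections can be chosen to depend smoothly on small perturbations of $P,P'$. Consequently:
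\begin{enumerate}
\item[(i)] Morphisms have constant rank, and their kernels and images are subobjects.
\item[(ii)] A morphism or subobject defined off one point extends across it.
\item[(iii)] If $P_j\to P$, $P_j'\to P'$, and $P_j\cong P_j'$ over an exhausting sequence of open sets, then there is a nonzero morphism $P\to P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the construction to $P\oplus P'$ with $\cC=\cB_x$ and $e=1$. Take $a_{kj},b_{kj}$ to be polynomials in $p$ and the values of $\sigma^{\pm1}$ on local sections. Local morphisms intertwine $p$, $\sigma^{\pm1}(\xi)$ and $D(\xi)$, and local subobjects are preserved by them. So both are parallel for \eqref{eq:connection}. The same expressions define connections for all nearby operators. Now patch with a partition of unity.

Statement (i) follows. For (ii), use radial parallel transport from another point of a small ball. This gives a smooth extension that agrees with the given object off a ray, hence wherever that object is defined. The conditions on complete symbols persist by continuity. For (iii), normalize the isomorphisms to have norm $1$ at a base point. They are parallel for convergent connections, so a subsequence converges locally in $C^\infty$.
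\end{proof}

\section{The sphere}\label{sec:sphere}

Let $S=S^{2n+1}=\Heis\cup\{\infty\}$, let $G=PU(n+1,1)$, and let $\delta_a\in G$ be the dilations of $\Heis$. In this section we prove the following.

\begin{theorem}\label{thm:sphere}
If a symmetry $\gamma$ of a Heisenberg elliptic operator $P$ on $S$ is a parabolic or loxodromic CR or anti-CR map, then $L(\gamma,P)=0$.
\end{theorem}

\subsection{Reduction to simple operators}
We first reduce to pure $P$, so let $m=0$. Consider the compact bundle of unitary and antiunitary frames $f$ of $H$, modulo scale. A frame at $x$ makes $\EE_x$ a representation $\pi_f$ of the free algebra on letters $p$, $\sigma(\xi)$, $\sigma^{-1}(\xi)$, with $\xi\in(\CC^n\times\RR)\setminus0$. Its character is continuous in $f$ and $\gamma$-invariant, and it determines the composition factors. So the number $\nu$ of trivial factors of $\EE_x$ is constant on orbit closures in $S$. Every orbit closure contains a fixed point, and some orbit closure contains all the fixed points. Hence $\nu$ is constant.

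If an element $w$ of the free algebra vanishes in the trivial representation, then $\det(z-\pi_f(w))=z^{2\nu}q_{w,f}(z)$, where $q_{w,f}$ is the characteristic polynomial of $w$ on the nontrivial factors. For each $f$, some such $w$ has $q_{w,f}(0)\ne0$. By compactness, finitely many $w$ suffice for all $f$. Integrating over the frames at $x$, put
\[ y(x)=\sum_w\int\overline{q_{w,f}(0)}\;q_{w,f}(\pi_f(w))\,df\in\cB_x. \]
This section is smooth and equivariant. It acts on the trivial factors by a positive scalar, and on the others by zero, by the Cayley--Hamilton theorem. Let $e$ be the Riesz projection of $pyp+(1-p)y(1-p)$ for the positive eigenvalue. It splits $E$ and $F$ equivariantly.

The bundle map $ese:eE\to eF$ is invertible, and $e(\sigma-s)e$ has values in $\rad\cB_x$. So Lemma \ref{lem:Schur} applies with $A=ePe$. The symbol of the Schur complement preserves the intersection of a composition series of $\EE_x$ with $(1-e)\EE_x$. The nonzero subquotients are the nontrivial factors, and on them it acts as $\sigma$. Thus we may assume that $P$ is pure.

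From now on we only require $\gamma P\equiv P\gamma$. Call $P$ \emph{simple} if it has no proper nonzero subobject. By Lemma \ref{lem:pure}(i), the sum of the $\gamma$-translates of a simple subobject is an invariant subobject and is a direct sum of simple ones. On a direct sum, only the diagonal blocks of $\gamma$ contribute to \eqref{eq:L}. Each block is a morphism between simple objects, so it is zero or invertible. By additivity and induction on the rank, we may assume that $P$ is simple.

\subsection{Simple operators are homogeneous}

\begin{lemma}\label{lem:homogeneous}
We have $h^*P\cong P$ for all $h\in G$. On each of $S\setminus\{\infty\}$ and $S\setminus\{0\}$, identified with $\Heis$, the operator $P$ is isomorphic to a homogeneous left-invariant operator.
\end{lemma}
\begin{proof}
Let $\Gamma=\{h\in G: h^*P\cong P\}$. Suppose that $k_j\delta_{a_j}k_j'\in\Gamma$, with $a_j\to0$ and with $k_j\to k$, $k_j'\to k'$ in $U(n+1)$. Then
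\[ (k_j'^{-1})^*P\cong a_j^m\,\delta_{a_j}^*k_j^*P. \]
Trivialize the bundles near $k(0)$. The right side converges on $\Heis$ to the model operator $P_0$ of $k^*P$ at $0$, which is pure. Lemma \ref{lem:pure}(iii) gives a nonzero morphism $(k'^{-1})^*P\to P_0$ over $\Heis$. Its kernel extends to a subobject over $S$ and so is zero. Since the ranks agree, the morphism is an isomorphism.

By the Cartan decomposition, a subsequence of $\gamma^{2j}$ has this form. After a conjugation, $k'=1$. Then $P\cong P_0$ over $\Heis$, and by Lemma \ref{lem:pure}(ii) the group $\Gamma$ contains all translations and dilations. Let $\jmath\in U(n+1)$ be the inversion exchanging $0$ and $\infty$. Apply the argument again to $\jmath\,\delta_{a_j}\jmath=\delta_{1/a_j}\in\Gamma$. We obtain the model on $S\setminus\{0\}$, and $\Gamma$ contains the opposite unipotent subgroup. The two unipotent subgroups generate $G$.
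\end{proof}

For $h\in G\cup G\gamma$, the morphisms $P\to h^*P$ form a line, by Schur's lemma. These lines depend smoothly on $h$. Indeed, by Lemma \ref{lem:pure} a morphism is recovered from its value at one point by parallel transport, smoothly in $h$. The values that occur are the solutions of linear equations of constant corank with coefficients smooth in $h$. So the nonzero morphisms form a Lie group $\widehat G$ that acts smoothly on $E$ and $F$, and $L(\,\cdot\,,P)$ is a smooth class function on $\widehat G$.

\subsection{Vanishing of the Lefschetz number}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
A parabolic map $h$ fixing $\infty$ is the limit of the loxodromic maps $h\delta_a$ as $a\to1$. A loxodromic map is conjugate to $c\delta_a$, where $a<1$ and $c$ is a unitary or antiunitary automorphism of $\Heis$. It suffices to treat these.

By Lemma \ref{lem:homogeneous} and Schur's lemma, the dilations have a lift $\hat\delta_a$ that acts on each of $E_0,F_0,E_\infty,F_\infty$ by a complex power of $a$. Let $\hat c\in\widehat G$ lift $c$. Lemma \ref{lem:AB} gives
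\begin{equation}\label{eq:numerator}
L(\hat c\hat\delta_a,P)\,\det(1-c\delta_a)=\sum_{i=1}^4A_i(\hat c)\,a^{w_i},\qquad a<1.
\end{equation}
The determinant is taken on the Lie algebra of $\Heis$. The $A_i$ are the traces of $\hat c$ on the four fibers, with signs $+,-,+,-$. The right side is real analytic in $\hat c$ and $a>0$.

\emph{Unitary $c$.} If $\xi$ in the Lie algebra of $G$ is near the Hopf vector field and $\epsilon>0$ is small, then $\exp(\epsilon\xi)$ has no fixed points. By Lemma \ref{lem:AB}, $L$ vanishes over an open cone with vertex at the identity, so its Taylor series there is zero. Since $U(n)$ is connected, the right side of \eqref{eq:numerator} vanishes for all unitary $c$. Taking $\hat c=1$ shows that there are at most two distinct exponents $w_i$.

\emph{Antiunitary $c$.} These form a connected set that contains complex conjugation $c_0$. Let $n=1$. The generator of the real rotations of $\CC^2$ commutes with $c_0$ and has no zeros on $S^3$. For $\xi$ near it and small $\epsilon>0$, the map $(c_0\exp\epsilon\xi)^2$ has no fixed points. So the Taylor series of $L$ at $\hat c_0$ is zero, and we conclude as before.

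Let $n\ge2$. Write the right side of \eqref{eq:numerator} as $A(\hat c)a^w+B(\hat c)a^{w'}$ with $w\ne w'$. If it is not identically zero, then $(A,B)$ has finite order $k\ge0$ at $\hat c_0$ along some curve. Differentiate \eqref{eq:numerator} along that curve. Inductively, the derivatives of $L$ of order less than $k$ vanish at $\hat c_0\hat\delta_a$. Hence the $k$-th derivative of $L$, multiplied by
\[ \det(1-c_0\delta_a)=(1+a^2)(1-a^2)^n, \]
equals $A'a^w+B'a^{w'}$ with $(A',B')\ne0$. Such a function cannot vanish to second order at $a=1$. This contradiction completes the proof.
\end{proof}

\section{Borders}\label{sec:borders}

Assume case (a). If $m\ne0$, let $Y=M$. If $m=0$, put $\kappa=\sigma-s$. At inessential points $s$ is invertible and $s^{-1}\kappa$ is small. So this holds outside a compact subset of $U$, and we choose $Y$ as in Proposition \ref{prop:dichotomy} containing that set. Let $T$ be the corresponding compact abelian group.

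\subsection{Regular sections}
The group $T$ acts on $Y$, but in general not on $\EE$. A bundle map $c$ between $\gamma$-equivariant bundles, defined on an open set $V\subset Y$, is \emph{regular} if there are bundle maps $c^t$ on $tV$, smooth in $t\in T$, with
\[ c^{\gamma^j}=\gamma^jc\,\gamma^{-j},\qquad j\in\ZZ. \]
We use the same definition for differential operators and for smooth kernels on $V\times V$. By density the family $c^t$ is unique. Algebraic identities and characteristic polynomials carry over from $c$ to $c^t$. Therefore regular objects are closed under sums, products, inverses and holomorphic functional calculus of bundle maps. Functions and equivariant maps are regular. So are $\sigma^{\pm1}(\xi)$, with $\sigma^{\pm1}(\xi)^t=\sigma^{\pm1}(t\xi)$. After averaging $\Op$ over $T$, the same holds for $D(\xi)$.

Let $\cC_x\supset\cB_x$ be the algebra of values at $x$ of regular endomorphisms of $\EE$. Consider the products $ab$ of regular maps
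\[ b:\EE\to Y\times W,\qquad a:Y\times W\to\EE \]
with compact support in $Y$, where $W$ is any finite-dimensional representation of $\gamma$. Their values at $x$ form an ideal $\cI_x\subset\cC_x$. The products with $a$ and $b$ equivariant form an ideal $\cI$ in the algebra of equivariant endomorphisms of $\EE$ over $M$.

\begin{lemma}\label{lem:average}
For regular $a,b$ as above, $\int_T(ab)^t\,dt$ is a uniform limit of elements of $\cI$ supported in a fixed compact set.
\end{lemma}
\begin{proof}
Expand $a^t=\sum\omega(t)a_\omega$ and $b^t=\sum\omega(t)b_\omega$ in characters of $T$. The integral is $\sum a_\omega b_{\omega^{-1}}$. The maps $a_\omega$ and $b_{\omega^{-1}}$ are equivariant once the action on $W$ is multiplied by $\omega(\gamma)$.
\end{proof}

\subsection{Finite-dimensional representations}

\begin{proposition}\label{prop:key}
If $x\in Y$, every irreducible representation $\pi$ of $\cC_x$ that vanishes on $\cI_x$ is trivial.
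\end{proposition}
\begin{proof}
Suppose $\pi$ is not trivial. Choose a primitive idempotent $e\in\cC_x$ with $\pi(e)\neq0$. All other irreducible representations kill it. Carry out the construction of Section \ref{sec:construction} with regular extensions, using a Riesz projection to extend $e$. We obtain a regular connection on $e\EE$ near $x$. Let $\Phi(y,z):\EE_z\to\EE_y$ be $e(z)$ followed by parallel transport along the short geodesic of a $T$-invariant metric, multiplied by a cutoff equal to $1$ at $(x,x)$. This is a regular kernel, and $\Phi(x,x)=e(x)$.

Consider the $\gamma$-equivariant bundle over $T$ with fibers $V_t=e^t(tx)\EE_{tx}$. The smooth kernel
\[ \Lambda(t,t')=\Phi^t(tx,t'x)|_{V_{t'}} \]
defines a trace class operator on $L^2(T;V)$ that commutes with $\gamma$. Since $\Lambda(t,t)=1$, its trace is nonzero. By Lidskii's theorem it has a nonzero eigenvalue. Let $\Pi$ be the corresponding Riesz projection and $W$ its range, a finite-dimensional representation of $\gamma$.

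Let $a_0(t):W\to V_t$ be evaluation, and define $b_0(t):V_t\to W$ by $b_0(t)u=\Pi(\cdot,t)u$. These maps are smooth and equivariant, and $a_0(t)b_0(t)=\Pi(t,t)$. The function $\tr\Pi(t,t)$ is $\gamma$-invariant, hence constant, and its mean is $\dim W\ne0$. Put
\[ a(y)=\Phi(y,x)a_0(1),\qquad b(y)=b_0(1)\Phi(x,y). \]
These are regular, with $a^t(y)=\Phi^t(y,tx)a_0(t)$ and $b^t(y)=b_0(t)\Phi^t(tx,y)$. The element $ab(x)$ of the local algebra $e\cC_xe$ has nonzero trace, so it is invertible there. Hence $e\in\cI_x$ and $\pi(\cI_x)\ne0$.
\end{proof}

\subsection{Existence of borders}

\begin{proposition}\label{prop:border}
If $m\ne0$, then $E$ and $F$ are admissible. If $m=0$, a border exists.
\end{proposition}
\begin{proof}
If $m\ne0$, Proposition \ref{prop:key} gives $1\in\cI_x$ for all $x$. Inverting locally and using a partition of unity, we get $1=ab$ with $a,b$ regular. By Lemma \ref{lem:average}, $\cI$ contains an invertible element. Hence $\EE$ is admissible. Now let $m=0$.

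\emph{Step 1: $s$ is invertible modulo $\cI$.} By Proposition \ref{prop:key}, $\sigma^{-1}(\xi)s=p$ modulo $\cI_x+\rad\cC_x$. So for suitable regular $a,b$ the endomorphism $\sigma^{-1}(\xi)s+ab$ of $E$ is invertible near $x$. Multiplying by its inverse gives a local identity of the form $cs+ab=1$ with regular terms. Outside a compact subset of $Y$ we may take $c=s^{-1}$ and $a=b=0$. Patch these identities, average over $T$, and apply Lemma \ref{lem:average}. We obtain an equivariant $c$ and $e\in\cI$ with $cs+e$ invertible. So $s$ has an equivariant left inverse $s'$ modulo $\cI$. In the same way it has a right inverse, and hence $s'$ is a two-sided inverse modulo $\cI$.

\emph{Step 2: $s'$ can be chosen so that $s'\kappa$ is everywhere small.} For $y\in Y$ let $\mu(y)$ be the largest rank of an idempotent in $\cI_y$. An idempotent of $\cI_y$ has this rank exactly when it acts as $1$ in every irreducible representation of $\cC_y$ that does not kill $\cI_y$. The function $\mu$ is $\gamma$-invariant. It is lower semicontinuous, because an idempotent $ab(y)$ extends to a Riesz projection of $ab$, which is a multiple of $ab$.

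The set $Z$ where $s'\kappa$ is not small is a compact invariant subset of $Y$. Suppose it is nonempty, and let $j=\min_Z\mu$. The set $Z_j=Z\cap\{\mu\le j\}$ is compact and $\gamma$-invariant, hence $T$-invariant. Cover it by finitely many open sets carrying Riesz projections $e_i$ of rank $j$ as above. Choose subordinate functions $\psi_i\ge0$ with compact support, with $\sum\psi_i\le1$ and with equality on $Z_j$. Put
\[ e=\int_T\Bigl(\sum_i\psi_ie_i\Bigr)^t dt,\qquad \beta(y)=\int_T\sum_i\psi_i(t^{-1}y)\,dt. \]
Let $\mu(y)\le j$, and let $\pi$ be an irreducible representation of $\cC_y$. If $\pi(\cI_y)=0$, then $\pi(\kappa)=0$ by Proposition \ref{prop:key}. Otherwise $\pi(e(y))$ is the scalar $\beta(y)\in[0,1]$, which equals $1$ if $y\in Z$. In both cases $\pi((1-pep)s'\kappa)$ is small. Hence $(1-pep)s'\kappa$ is small on $\{\mu\le j\}$.

By Lemma \ref{lem:average} and compactness, this remains true when $e$ is replaced by a nearby element of $\cI$. Then $(1-pep)s'$ is a new inverse of $s$ modulo $\cI$, whose set $Z$ lies in $\{\mu>j\}$. After finitely many steps $Z$ is empty.

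\emph{Step 3: the border.} Write $1-s's=a'b$, with $b:E\to C_0$ and $a':C_0\to E$ equivariant and compactly supported, and $C_0=M\times W$. The map $\binom sb:E\to F\oplus C_0$ has the left inverse $(s',a')$. Let $C_1=\ker(s',a')$, with inclusion $\binom ad$. The projection onto $C_1$ is
\[ \begin{pmatrix}1-ss'&-sa'\\-bs'&1-ba'\end{pmatrix}. \]
Each entry factors equivariantly through a trivial bundle, so $C_1$ is admissible. Outside a compact subset of $Y$ we have $s'=s^{-1}$ and $a'=0$, and hence $a=0$. The bundle map $u=\left(\begin{smallmatrix}s&a\\b&d\end{smallmatrix}\right)$ is invertible, and the first row of $u^{-1}$ is $(s',a')$. So $u^{-1}$ times \eqref{eq:border} is triangular with diagonal entries $1+zs'\kappa$ and $1$. It is invertible by Step 2.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Compact groups and compact supports}
Let a compact Lie group $K$ act on a contact manifold $Y$, which need not be compact. All bundles in this subsection are summands of bundles $Y\times W$. Let $A$ be an invariant Heisenberg elliptic operator of order zero that differs from a bundle map by an operator with compactly supported kernel.

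Suppose first that $K$ preserves a coorientation, and hence a contact form. Let $\Sigma_c$ be the algebra of compactly supported order zero symbols, and let $k\in K$. We use the following results of \cite{GvE3}. They are stated there for closed manifolds. Their proofs use fiberwise constructions and local identities of forms, so they apply with compact supports.
\begin{enumerate}
\item[(i)] The character $\chi_k:K_1^K(\Sigma_c)\to H_c^{\rm odd}(Y^k)$ is a homomorphism that vanishes on bundle automorphisms (Theorem 5.5 and Lemma 7.2).
\item[(ii)] There is an isomorphism $K_*^K(\Sigma_c)\cong K_K^*(S^*Y)$ under which the inclusion of functions becomes pullback. The group $K_1^K(\Sigma_c)$ is generated by bundle automorphisms and Toeplitz symbols $1+S_+\otimes(f-1)$, where $S_+$ is the Szeg\H{o} symbol (Proposition 7.1 and its proof).
\item[(iii)] For a Toeplitz symbol, the integrand of \eqref{eq:GvE} is $\ch_k(f)\Td(Y^k)/\ch_k\lambda_{-1}N^*$ (Proposition 6.10).
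\end{enumerate}
The contact form is an invariant section of $S^*Y$, so the pullback in (ii) is injective. The two bundles of $A$, identified by $A$ near infinity, therefore define the zero class in $K_K^0(Y)$. After stabilization they can be identified with one trivial bundle so that $\sigma_H(A)=1$ near infinity. This defines $\chi_k(\sigma_H(A))$, and by (i) the identification does not matter.

\begin{proposition}\label{prop:compact}
For any action of $K$ by contactomorphisms and any $k\in K$, formula \eqref{eq:main} holds for $L(k,A)$, with $Y^k$ in place of $U^\gamma$ and $\sigma_H(A)$ in place of $\sigma^\flat$.
\end{proposition}
\begin{proof}
Let $T_HY$ be the bundle of osculating Heisenberg groups. Scaling the bracket to zero defines a map
\[ \Psi:K_K^0(T^*Y)\to K_0^K(C^*(T_HY)). \]
The deformation is constant on the common quotient $C_0(H^*)$. On the ideals it is Weyl quantization, which sends the Bott class to the vacuum projection and is an isomorphism in equivariant $K$-theory (\cite{ENN}, \cite[Section 3]{GvE2}). So $\Psi$ is an isomorphism. Moreover
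\begin{equation}\label{eq:vE}
\Ind_KA=\Ind_K^{\rm AS}\Psi^{-1}[\sigma_H(A)],
\end{equation}
where $\Ind_K^{\rm AS}$ is the Atiyah--Singer index map. This is van Erp's theorem, and the proof in \cite{vE} and \cite[Section 5]{BvE} applies. Indeed, $A$ extends invariantly to the parabolic tangent groupoid as a bundle isomorphism plus a compactly supported term. The extension defines a class that restricts to $[\sigma_H(A)]$ at one end and to $\Ind_KA$ at the other. The adiabatic deformation of that groupoid identifies the resulting index map, composed with $\Psi$, with the index map of Connes' tangent groupoid. These groupoids are canonical, so $K$ acts on them, and their construction does not use compactness of $Y$.

\emph{Suppose $Y$ is cooriented and $k$ reverses the coorientation.} The formula of \cite{AS} computes the trace of $k$ on \eqref{eq:vE} from the restriction of $\Psi^{-1}[\sigma_H(A)]$ to $(T^*Y)^k$. This set lies in $H^*$, where the deformation is constant. We get the second term of \eqref{eq:main}.

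\emph{Suppose $K$ preserves a coorientation.} By (i) and (ii), we need only treat Toeplitz symbols. The class of such a symbol comes from the ideal, and is the suspension of $f$ times the vacuum projection. Hence $\Psi^{-1}$ sends it to $[f]$ times a Thom class of $T^*Y$, induced from a fixed generator of $K^1_{U(n)}(\CC^n\times\RR)$. This generator is the symbol class of the Spin$^c$ Dirac operator times a unit of $R(U(n))$ that does not depend on $Y$, $K$ or $f$.

To find the unit, take $K=U(n)$ and let $f$ be the Bott generator supported in $\Heis\subset S^{2n+1}$. Its pairing with the Dirac class is a unit. By \cite[Theorem 1]{GvE2}, the Dirac and Szeg\H{o} classes of a closed contact manifold agree in equivariant $K$-homology. So the unknown unit is $1$. Thus on any $Y$ the index is the pairing of $[f]$ with the Dirac class. As in \cite[Theorem 2]{GvE2}, the formula of \cite{AS} evaluates its character as the integral of the class in (iii). This is the first term of \eqref{eq:main}.

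\emph{In general,} let $\widetilde Y$ be the coorientation cover, with deck transformation $\iota$. We may assume that the kernel of $A$ is supported near the diagonal, so that $A$ lifts to an operator $\widetilde A$ invariant under $K\times\{1,\iota\}$. Then
\[ L(k,A)=\tfrac12L(k,\widetilde A)+\tfrac12L(k\iota,\widetilde A). \]
The fixed-point sets of $k$ and $k\iota$ are the double covers of $X_+$ and $X_-$, and the two previous cases apply.
\end{proof}

\subsection{Admissible bundles}\label{sec:admissible}
Let $Y$ and $T$ be as in Proposition \ref{prop:dichotomy}, and let $W$ be a finite-dimensional representation of $\gamma$. By the Jordan decomposition, $\gamma_W=k_Wc$ with commuting factors, where $k_W$ generates a relatively compact group and $c$ has positive eigenvalues. Then $k=(\gamma,k_W)$ generates a dense subgroup of a compact Lie group $K\subset T\times GL(W)$, which acts on $Y\times W$.

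Let $B$ be an operator or a symbol on $Y\times W$ that commutes with $\gamma=kc$. Then $c^jBc^{-j}=k^{-j}Bk^j$ is weakly bounded for $j\in\ZZ$. Conjugation by $c$ on $\End W$ has positive eigenvalues, so its bounded orbits are fixed points. Hence $B$ commutes with $c$ and with $K$.

It follows that admissible bundles over $Y$ are $K$-bundles. Every equivariant operator or symbol between them splits as $B=\bigoplus_\lambda B_\lambda$ along the generalized eigenspaces of $c$, with each $B_\lambda$ invariant under $K$. If $B$ is Fredholm, then
\begin{equation}\label{eq:Jordan}
L(\gamma,B)=\sum_\lambda\lambda\,L(k,B_\lambda).
\end{equation}
The characters in \eqref{eq:main} are defined accordingly. We choose $Y$ so that $\sigma^\flat$ is a bundle map outside a compact subset of $Y$, and put
\[ \chi_\gamma(\sigma^\flat)=\sum_\lambda\lambda\,\chi_k(\sigma^\flat_\lambda),\qquad \ch_\gamma(\sigma^\flat)=\sum_\lambda\lambda\,\ch_k(\sigma^\flat_\lambda). \]
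On a trivial bundle this is the formula of \cite{GvE3} with the matrix trace twisted by $\gamma_W$, since the nilpotent part of $c$ contributes no trace.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The alternative is Proposition \ref{prop:dichotomy}, and case (b) is Theorem \ref{thm:sphere}. In case (a), reduced symbols exist by Proposition \ref{prop:border}.

Let $m\ne0$, and apply \eqref{eq:Jordan} to $P$. Compose each $P_\lambda$ with $(1+\nabla_H^*\nabla_H)^{-m/2}$, formed from a $K$-invariant metric and unitary connection. This is an invertible Heisenberg operator with symbol $\sigma_H(\Delta_H)^{-m/2}$ \cite{Po}. Proposition \ref{prop:compact} now gives \eqref{eq:main}.

Let $m=0$, and take any border. The operator
\[ \mathcal P=\begin{pmatrix}P&a&0\\b&d&-1\\0&1&0\end{pmatrix}:E\oplus C_1\oplus C_0\to F\oplus C_0\oplus C_1 \]
has kernel and cokernel equivariantly isomorphic to those of $P$. By \eqref{eq:border}, its upper left $2\times2$ block satisfies the hypothesis of Lemma \ref{lem:Schur}. The Schur complement $P^\flat$ is the lower right entry of a parametrix of that block. It commutes with $\gamma$, has symbol $\sigma^\flat$, and satisfies $L(\gamma,P^\flat)=L(\gamma,P)$. Off the supports of $a$ and $b$ the block is diagonal, so there $P^\flat\equiv d^{-1}$.

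Choose $Y$ containing these supports, and a $T$-invariant $\psi\in C_c^\infty(Y)$ equal to $1$ near them. The operator
\[ A=\psi P^\flat\psi+(1-\psi^2)d^{-1} \]
commutes with $\gamma$, and $A\equiv P^\flat$. So $L(\gamma,A)=L(\gamma,P)$. Outside the support of $\psi$ it is a bundle isomorphism, so we may regard it as an operator on $Y$. Formula \eqref{eq:Jordan} and Proposition \ref{prop:compact} give \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:example}
Let $B$ be a small $U(n)$-invariant Darboux ball in any $M$, and let $f:B\to GL(W)$ represent the Bott generator of $K^1_{U(n)}(B)$. Quantize the Toeplitz symbol of $f$ invariantly as an operator $P$ on $M\times W$, with the kernel of $P-1$ compactly supported in $B\times B$. Its $U(n)$-index is a unit $\pm\det^j$.

Any $u\in U(n)$ extends from $B$ to a contactomorphism $\gamma$ of $M$, by cutting off a Hamiltonian. We may compose it with any contactomorphism supported away from $\overline B$, and choose any lift that equals $u$ over $B$. Each choice is a symmetry of $P$ with $L(\gamma,P)=\pm(\det u)^j\neq0$. We can arrange that $\gamma$ is the identity on some open set and that $\gamma^*\alpha=\frac12\alpha$ at some other fixed point. Then $M^\gamma$ is not a submanifold, and $\gamma$ preserves no contact form and lies in no compact group.
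\end{remark}

\end{document}
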